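\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\op}{\operatorname{op}}

\begin{document}

\title{On the acyclic and dichromatic numbers of oriented triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vec a(n)$ be the minimum acyclic number, and $\vec t(n)$ the maximum dichromatic number, of an oriented triangle-free graph with $n$ vertices. We prove that
$$\big(1-o(1)\big)\sqrt{n\log n} \le \vec a(n) \le \big(\sqrt2+o(1)\big)\sqrt{n\log n}$$
and that $\vec t(n) \ge \big(\sqrt{2/e}-o(1)\big)\sqrt{n/\log n}$. This confirms two conjectures of Aboulker, Havet, Pirot and Schabanel, and determines $\vec a(n)$ and $\vec t(n)$ up to factors of $\sqrt2+o(1)$ and $\sqrt e+o(1)$. The main step is a description of the large acyclic sets in a random orientation of the Hefty--Horn--King--Pfender graph.
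\end{abstract}

\maketitle

\section{Introduction}

A set of vertices of a digraph $D$ is \emph{acyclic} if it spans no directed cycle. The \emph{acyclic number} of $D$ is the size of its largest acyclic set, and the \emph{dichromatic number} of $D$ is the least number of acyclic sets that partition $V(D)$. These are the directed counterparts of the independence and chromatic numbers. The first goes back to the work of Erd\H{o}s and Moser~\cite{EM} on transitive subtournaments, and the second was introduced by Neumann-Lara~\cite{NL}.

We shall consider these parameters for orientations of triangle-free graphs. Without the orientation, the problem is that of estimating the Ramsey number $R(3,k)$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz} and Kim~\cite{Kim} showed that the least independence number $a(n)$ of a triangle-free graph with $n$ vertices has order $\sqrt{n\log n}$. After a series of improvements~\cite{BK,CJMS,FGM}, the best bounds are now
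\begin{equation}\label{eq:undirected}
\bigg(\frac{1}{\sqrt2}-o(1)\bigg)\sqrt{n\log n} \le a(n) \le \big(1+o(1)\big)\sqrt{n\log n},
\end{equation}
due to Shearer~\cite{Sh} and to Hefty, Horn, King and Pfender~\cite{HHKP}, respectively.

The oriented problem was posed by Aboulker, Havet, Pirot and Schabanel~\cite{AHPS}. Write $\vec a(n)$ for the minimum acyclic number, and $\vec t(n)$ for the maximum dichromatic number, of an oriented triangle-free graph with $n$ vertices. They proved, for large $n$, that
$$\bigg(\frac{1}{\sqrt2}-o(1)\bigg)\sqrt{n\log n} \le \vec a(n) \le \frac{107}{8}\sqrt n\log n$$
and
\begin{equation}\label{eq:AHPS}
\frac{8}{107}\cdot\frac{\sqrt n}{\log n} \le \vec t(n) \le \big(\sqrt2+o(1)\big)\sqrt{\frac{n}{\log n}},
\end{equation}
and conjectured that $\vec a(n)=\Theta\big(\sqrt{n\log n}\big)$ and that $\vec t(n)=\Theta\big(\sqrt{n/\log n}\big)$.

We prove both conjectures. For the acyclic number we improve the upper and the lower bound, and the gap that remains is the same factor of $\sqrt2$ as in~\eqref{eq:undirected}.

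\begin{theorem}\label{thm:acyclic}
$$\big(1-o(1)\big)\sqrt{n\log n} \le \vec a(n) \le \big(\sqrt2+o(1)\big)\sqrt{n\log n}.$$
\end{theorem}

Since $\vec t(n)\ge n/\vec a(n)$, this already gives the second conjecture, with constant $1/\sqrt2$. A denser graph does better, even though its acyclic number is larger.

\begin{theorem}\label{thm:dichromatic}
$$\vec t(n) \ge \bigg(\sqrt{\frac2e}-o(1)\bigg)\sqrt{\frac{n}{\log n}}.$$
\end{theorem}

Together with~\eqref{eq:AHPS}, this shows that the smallest oriented triangle-free graph with dichromatic number $q$ has between $(1-o(1))q^2\log q$ and $(e+o(1))q^2\log q$ vertices. We do not determine the asymptotic value of either $\vec a(n)$ or $\vec t(n)$.

The orders of magnitude alone can also be obtained in another way. It is shown in~\cite{AHPS}, using a random orientation, that every graph can be oriented so that its acyclic sets induce subgraphs of average degree $O(\log n)$, and one may apply this to the pseudorandom triangle-free graphs of Guo and Warnke~\cite{GW}. That route loses an unspecified constant factor. To obtain the constants above we instead orient the graph of Hefty, Horn, King and Pfender~\cite{HHKP}, which is built from two overlaid blow-ups of a random graph, and we describe its large acyclic sets. The graph in the next theorem has density roughly $2p$, and the members of $\cN$ should be thought of as neighbourhoods.

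\begin{theorem}\label{thm:structure}
Let $\beta>0$ and $0<\eps<1/2$, let $n$ be sufficiently large, and set $p=\beta\sqrt{(\log n)/n}$. There exist an oriented triangle-free graph $D$ with $n$ vertices, and a family $\cN$ of subsets of $V(D)$, with the following properties.
\begin{itemize}
\item[$(a)$] If $I$ is acyclic and $|I|\ge(1+\eps)(\log n)/p$, then $|I\setminus N|\le\eps|I|$ for some $N\in\cN$.
\item[$(b)$] Every member of $\cN$ has at most $(2+\eps)pn$ vertices.
\item[$(c)$] For every $s\ge0$, the union of any $s$ members of $\cN$ misses at least $(e^{-2ps}-\eps)n$ vertices.
\end{itemize}
\end{theorem}

In Section~\ref{sec:deduce} we derive Theorems~\ref{thm:acyclic} and~\ref{thm:dichromatic} from Theorem~\ref{thm:structure}. Section~\ref{sec:construction} defines $D$, and Section~\ref{sec:outline} collects its typical properties and states the two main lemmas. These are proved in Sections~\ref{sec:probability} and~\ref{sec:open}, and combined in Section~\ref{sec:final}. Logarithms are natural throughout.

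\section{Deducing Theorems~\ref{thm:acyclic} and~\ref{thm:dichromatic} from Theorem~\ref{thm:structure}}\label{sec:deduce}

For the lower bound on $\vec a(n)$ we need the following theorem of Shearer~\cite{Sh}.

\begin{lemma}\label{lem:shearer}
Every triangle-free graph with $n$ vertices and average degree at most $d$ has an independent set of size $(1-o(1))n(\log d)/d$, where $o(1)\to0$ as $d\to\infty$.
\end{lemma}

We apply it to the graph of backward arcs, a device that was used in~\cite{AHPS} to prove the upper bound in~\eqref{eq:AHPS}.

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}, assuming Theorem~\ref{thm:structure}]
Consider any oriented triangle-free graph with $n$ vertices. Neighbourhoods are independent, so for the lower bound we may assume that every vertex has at most $\sqrt{n\log n}$ neighbours. Order the vertices so that at most half of the arcs point backwards; any order or its reverse will do. The backward arcs form a triangle-free graph of average degree at most $\frac12\sqrt{n\log n}$, and its independent sets are acyclic. Lemma~\ref{lem:shearer} provides one of size $(1-o(1))\sqrt{n\log n}$.

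For the upper bound, apply Theorem~\ref{thm:structure} with $\beta=1/\sqrt2$, so that $(\log n)/p=2pn=\sqrt{2n\log n}$. By $(a)$ and $(b)$, every acyclic set has size at most
$$\max\bigg\{\frac{(1+\eps)\log n}{p},\,\frac{(2+\eps)pn}{1-\eps}\bigg\}=\big(1+O(\eps)\big)\sqrt{2n\log n},$$
and $\eps$ is arbitrary.
\end{proof}

When $\beta>1/\sqrt2$, the members of $\cN$ are larger than the threshold in $(a)$. By $(c)$, however, they overlap too much to cover the vertex set efficiently.

\begin{proof}[Proof of Theorem~\ref{thm:dichromatic}, assuming Theorem~\ref{thm:structure}]
Apply Theorem~\ref{thm:structure} with $\beta=\sqrt{e/2}$, and consider a partition of $V(D)$ into $q$ acyclic sets. Suppose that $s$ of the parts are \emph{large}, meaning that they have size at least $(1+\eps)(\log n)/p$, and let $N_1,\dots,N_s\in\cN$ be the sets assigned to them by $(a)$. Put $\sigma=2ps$. By $(c)$, at least $(e^{-\sigma}-\eps)n$ vertices lie outside $N_1\cup\dots\cup N_s$, and by $(a)$ at most $\eps n$ of these belong to large parts. As $pn/\log n=e/(2p)$, we obtain
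$$q\ge s+\frac{e^{-\sigma}-2\eps}{1+\eps}\cdot\frac{e}{2p}\ge\frac{\sigma+e^{1-\sigma}-3e\eps}{2p}\ge\frac{1-5\eps}{p},$$
where the last step uses $e^{1-\sigma}\ge2-\sigma$. Since $1/p=\sqrt{2n/(e\log n)}$, the theorem follows.
\end{proof}

\section{The construction}\label{sec:construction}

The underlying graph of $D$ is that of~\cite{HHKP}, with the symmetric deletion rule used by Andrades, Campos and Morris~\cite{ACM}. Fix $\beta$ and $\eps$ as in Theorem~\ref{thm:structure}, write $L=\log n$, and set
$$p=\beta\sqrt{\frac Ln},\qquad m=\bigg\lfloor\frac{n}{L^6}\bigg\rfloor,\qquad r=\frac nm\qquad\text{and}\qquad K=\bigg\lceil\frac{(1+\eps)L}{p}\bigg\rceil.$$
All asymptotic notation refers to $n\to\infty$. It may depend on $\beta$ and $\eps$, but is uniform over all sets under consideration. We have
\begin{equation}\label{eq:sizes}
K=\Theta\big(\sqrt{nL}\big),\qquad pK\le2L,\qquad pm=O\big(KL^{-6}\big)\qquad\text{and}\qquad p^2m=O\big(L^{-5}\big).
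\end{equation}

Take independent random graphs $A,B\sim G(m,p)$ on disjoint vertex sets, and a further set $V$ of size $n$. Choose maps $\pi_A\colon V\to V(A)$ and $\pi_B\colon V\to V(B)$ uniformly and independently at random. The letter $X$ will always stand for one of $A$ and $B$, and we call the sets $\pi_X^{-1}(w)$ \emph{fibres}. For $w\in V(X)$, let
$$N^*(w)=\pi_X^{-1}\big(N_X(w)\big).$$
A pair $uv\subset V$ is \emph{closed by} $w$ if $u,v\in N^*(w)$, and is \emph{open} if it is not closed by any vertex of $A$ or $B$. Let $G$ be the graph on $V$ whose edges are the open pairs $uv$ such that
$$\pi_A(u)\pi_A(v)\in E(A)\qquad\text{or}\qquad\pi_B(u)\pi_B(v)\in E(B).$$
We obtain $D$ by orienting each edge of $G$ according to an independent fair coin, and we set
$$\cN=\big\{N^*(w)\cup N^*(w'):w\in V(A),\ w'\in V(B)\big\}.$$

\begin{observation}\label{obs:trianglefree}
The graph $G$ contains no triangle.
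\end{observation}

\begin{proof}
In a triangle, some two edges $zu$ and $zv$ would project to edges of the same graph $X$. The third edge $uv$ would then be closed by $\pi_X(z)$.
\end{proof}

\section{An outline of the proof}\label{sec:outline}

Properties $(b)$ and $(c)$ follow from standard concentration inequalities, so the work lies in $(a)$. As in~\cite{HHKP}, we classify sets by the sizes of their two projections. For a set $I\subset V$ of size $k$, define
$$z(I)=\frac{|\pi_A(I)|+|\pi_B(I)|-k}{k}.$$
There are at most about $n^{zk/2}$ sets with $z(I)=z$. We will show that such a set offers at least about $zk^2$ independent chances to create an edge of $G$, and noticeably more than this when $z$ is small, unless it is almost contained in a member of $\cN$. Each chance succeeds with probability $p$, and each edge roughly halves the probability that $I$ is acyclic. This gives a bound of $\exp(-pzk^2/2)$, which beats the number of sets once $pk>L$.

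\subsection{Typical properties}

We begin with the two projections. A count similar to (P2) appears in~\cite{HHKP} and in~\cite[Lemma~4.2]{ACM}.

\begin{lemma}\label{lem:projections}
With high probability, the following hold.
\begin{itemize}
\item[(P1)] Every fibre has size at most $(1+1/L)r$.
\item[(P2)] For all $K/2\le k\le K$ and $1\le a,b\le k$, at most $n^{(a+b-k)/2+o(k)}$ sets $I\subset V$ of size $k$ have $|\pi_A(I)|=a$ and $|\pi_B(I)|=b$.
\item[(P3)] For all $S\subset V(A)$ and $T\subset V(B)$, we have
$$\big|\pi_A^{-1}(S)\cap\pi_B^{-1}(T)\big|\ge\frac{|S||T|}{m^2}\cdot n-\frac nL.$$
\end{itemize}
\end{lemma}

\begin{proof}
Property (P1) follows from Chernoff's inequality, since $r\ge L^6$. By Hoeffding's inequality, (P3) fails with probability at most $4^m\exp(-2n/L^2)=o(1)$. The expected number of sets in (P2) is at most
$$\binom nk\binom ma\Big(\frac am\Big)^k\binom mb\Big(\frac bm\Big)^k\le\Big(\frac{en}{k}\Big)^ke^{2k}\Big(\frac km\Big)^{2k-a-b}=n^{(a+b-k)/2+o(k)},$$
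because $n/k$ and $m/k$ are both $n^{1/2+o(1)}$. By Markov's inequality, with high probability none of these at most $K^3$ counts exceeds its expectation by a factor of more than $K^4$.
\end{proof}

Next we turn to $A$ and $B$. Set $\ell=\lceil L^2\rceil$, and write $d_S(w)=|N_X(w)\cap S|$ for $S\subset V(X)$ and $w\in V(X)$.

\begin{lemma}\label{lem:graphs}
With high probability, the following hold for both $X=A$ and $X=B$.
\begin{itemize}
\item[(G1)] $\Delta(X)\le(1+1/L)pm$.
\item[(G2)] $|N^*(w)\cap N^*(w')|\le L^8$ for all distinct $w,w'\in V(A)\cup V(B)$.
\item[(G3)] Every set of at most $K$ vertices of $X$ spans at most $KL^2$ edges.
\item[(G4)] For every $S\subset V(X)$ of size $\ell$, at most $2\ell L$ vertices $w$ have $d_S(w)\ge2$, and
$$\sum_{w\,:\,d_S(w)\ge3}d_S(w)\le35\ell.$$
\item[(G5)] For every $W\subset V(X)$ with $|W|\le K$, at least $\big(e^{-p|W|}-o(1)\big)m$ vertices of $X$ have no neighbour in $W$.
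\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly that a binomial variable of mean at most $\mu$ is at least $j\in\mathbb N$ with probability at most $\mu^j/j!\le(e\mu/j)^j$.

Property (G1) follows from Chernoff's inequality. Since $p^2m\le1$, with high probability no two vertices of $X$ have more than $L$ common neighbours. Together with (P1), this gives (G2) when $w$ and $w'$ lie in the same graph. If they lie in different graphs, then we reveal $A$ and $B$ first. Given (G1), the size of $N^*(w)\cap N^*(w')$ is binomial with mean $O(p^2n)=O(L)$, so it exceeds $L^8$ with probability $o(n^{-2})$. Property (G3) fails with probability at most $n^K(epK/L^2)^{KL^2}=o(1)$, by~\eqref{eq:sizes}.

For (G4), the number of vertices $w\notin S$ with $d_S(w)\ge2$ is binomial with mean at most $\ell^2p^2m\le1$. It therefore exceeds $\ell L$ with probability at most $n^{-2\ell}$, and a union bound over $S$ gives the first assertion. Moreover, with high probability every set of $v\le7\ell$ vertices spans at most $5v/2$ edges, since
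$$\sum_{v=1}^{7\ell}m^v(evp)^{5v/2}=\sum_{v=1}^{7\ell}n^{-v/4+o(v)}=o(1).$$
Assume this, and let $Q$ be the set of vertices $w\notin S$ with $d_S(w)\ge3$. Then $|Q|<6\ell$, as otherwise some $7\ell$ vertices would span $18\ell$ edges. The sum in (G4) is thus at most $2e(X[S\cup Q])\le35\ell$.

Finally, the number of vertices outside $W$ with no neighbour in $W$ is binomial with mean $(m-|W|)(1-p)^{|W|}=\big(e^{-p|W|}-o(1)\big)m$. It falls short of its mean by $m/L$ with probability at most $\exp(-2m/L^2)$. There are at most $n^K$ choices of $W$, so (G5) follows.
\end{proof}

Let $\cA$ be the event that (P1)--(P3) and (G1)--(G5) all hold.

\subsection{The two main lemmas}

Given $\pi_A$ and $\pi_B$, fix for each $I\subset V$ subsets $I_A,I_B\subset I$ such that $\pi_X$ maps $I_X$ bijectively onto $\pi_X(I)$. Let $\op(I)$ be the number of open pairs in $I_A$ plus the number of open pairs in $I_B$. Call $I$ \emph{tame} if the graphs $A[\pi_A(I)]$ and $B[\pi_B(I)]$ both have maximum degree at most $L^{10}$.

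The first lemma bounds the probability that a set with many open pairs is acyclic.

\begin{lemma}\label{lem:probability}
Fix maps $\pi_A$ and $\pi_B$ satisfying \textup{(P1)}, a set $I\subset V$ of size $k\in[K/2,K]$, and a number $M\ge0$. Then
$$\Pr\big(I\text{ is tame and acyclic, and }\op(I)\ge M\big)\le n^{o(k)}e^{-pM/2}+14n^{-k}.$$
\end{lemma}

The second lemma is deterministic, and supplies the open pairs. Set $\gamma=\eps/3$ and
$$f(z)=z+\frac14\big(\max\{\gamma-z,0\}\big)^2.$$

\begin{lemma}\label{lem:open}
Suppose that $\cA$ holds. If $I\subset V$ has size $k\in[K/2,K]$, and $|I\setminus N|\ge\gamma k$ for every $N\in\cN$, then
$$\op(I)\ge\big(f(z(I))-o(1)\big)k^2.$$
\end{lemma}

\section{The probability that a set is acyclic}\label{sec:probability}

In this section we prove Lemma~\ref{lem:probability}. A union bound over the $k!=n^{k/2+o(k)}$ orderings of $I$ would change the constant in Theorem~\ref{thm:acyclic}, so we use the following well-known bound instead (see~\cite{MT}).

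\begin{observation}\label{obs:orientations}
A graph with $k$ vertices and maximum degree at most $\Delta$ has at most $(\Delta+1)^k$ acyclic orientations.
\end{observation}

\begin{proof}
If two distinct orientations have the same out-degrees, then in either of them the arcs on which they differ form a non-empty Eulerian digraph, which contains a directed cycle. An acyclic orientation is therefore determined by its out-degrees.
\end{proof}

Fix $\pi_A$, $\pi_B$ and $I$ as in Lemma~\ref{lem:probability}, and put $U=\pi_A(I)\cup\pi_B(I)$. An \emph{inner pair} is a pair of vertices of $\pi_A(I)$ or a pair of vertices of $\pi_B(I)$, and an \emph{inner edge} is an inner pair that is an edge of $A$ or $B$. The \emph{lift} of an inner pair $e\subset\pi_X(I)$ is the unique pair in $I_X$ that $\pi_X$ maps to $e$. Each pair in $I$ is the lift of at most two inner pairs.

Call an inner edge \emph{spoilt} if its lift is closed by a vertex of $U$, and let $Z$ be the number of spoilt inner edges. We bound $Z$ by splitting the inner pairs at random into two rounds. This argument is taken from~\cite[Lemma~5.1]{ACM}, where it is a variant of a method of Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV}.

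\begin{lemma}\label{lem:spoilt}
$\Pr\big(I\text{ is tame and }Z\ge42k\big)\le14n^{-k}$.
\end{lemma}

\begin{proof}
Declare each inner pair to be \emph{late} with probability $1/3$, and \emph{early} otherwise, independently of everything else. Say that a pair $uv\subset I$ is \emph{closed early} if there are $X$ and $w\in\pi_X(I)$ such that $w\pi_X(u)$ and $w\pi_X(v)$ are early inner edges. Let $Z'$ count the late inner edges whose lift is closed early. Note that $Z'\le Z$.

First condition on $A$ and $B$. Let $e$ be a spoilt inner edge, and let its lift $uv$ be closed by $w\in\pi_X(I)$. The inner edges $w\pi_X(u)$ and $w\pi_X(v)$ may coincide, but neither is equal to $e$. Indeed, either $e$ lies in the other graph, or $w$ is adjacent to both ends of $e$ and so is not one of them. Hence $e$ is counted by $Z'$ with probability at least $4/27$, and so $\Ex[Z']\ge4Z/27$. If $Z>0$, it follows from $Z'\le Z$ that $Z'\ge Z/14$ with probability at least $4/27-1/14>1/14$. Therefore
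$$\Pr\big(I\text{ is tame and }Z\ge42k\big)\le14\cdot\Pr\big(I\text{ is tame and }Z'\ge3k\big).$$

Now condition instead on the splitting and on the early inner edges. We may assume that these edges form a graph of maximum degree at most $L^{10}$, since otherwise $I$ is not tame. By (P1), at most $2k(2rL^{10})^2\le kL^{33}$ pairs are then closed early. Thus $Z'$ is binomial with mean at most $2pkL^{33}\le L^{35}$. As $k\ge\sqrt n$, the probability that $Z'\ge3k$ is at most $(L^{35}/k)^{3k}\le n^{-k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probability}]
We may assume that $M\le k^2$, since $\op(I)\le k^2$. Reveal all pairs of $A$ and $B$ other than the inner pairs. Call an inner pair \emph{available} if its lift is not closed by any vertex outside $U$; this is determined by what we have revealed. The number of available pairs is at least $\op(I)$, so we may assume that it is at least $M$.

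Let $Y$ be the number of pairs in $I$ that are the lift of at least one available inner edge. A pair that is the lift of $j\le2$ available inner pairs is counted with probability $1-(1-p)^j\ge jp(1-p)$, and these events are independent. Hence
\begin{equation}\label{eq:laplace}
\Ex\big[2^{-Y}\big]\le\exp\big(-p(1-p)M/2\big)\le n^{o(k)}e^{-pM/2},
\end{equation}
since $p^2M=O(L^2)$.

A pair counted by $Y$ is an edge of $G$ unless it is the lift of a spoilt inner edge, and so $e(G[I])\ge Y-Z$. If $I$ is tame, then $\Delta(G[I])\le4rL^{10}\le L^{17}$, by (P1). Observation~\ref{obs:orientations} now shows that, for any $A$ and $B$ such that $I$ is tame and $Z<42k$, the random orientation makes $I$ acyclic with probability at most
$$\big(L^{17}+1\big)^k\,2^{42k-Y}=n^{o(k)}\,2^{-Y}.$$
The lemma follows from~\eqref{eq:laplace} and Lemma~\ref{lem:spoilt}.
\end{proof}

\section{Counting the open pairs}\label{sec:open}

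In this section we prove Lemma~\ref{lem:open}. Assume that $\cA$ holds, and let $I\subset V$ have size $k\in[K/2,K]$. Set $\delta=L^{-1/2}$. Call a vertex $w$ of $A$ or $B$ \emph{heavy} if $|I\cap N^*(w)|\ge\delta k$, and \emph{light} otherwise, and let $H_X$ be the set of heavy vertices of $X$.

We first show that the light vertices can be ignored. Following~\cite[Section~7]{ACM}, we pass to a random sample of polylogarithmic size.

\begin{lemma}\label{lem:light}
We have $|H_A|,|H_B|\le70/\delta$, and only $o(k^2)$ pairs in $I$ are closed by a light vertex.
\end{lemma}

\begin{proof}
Fix $X$, and choose $v_1,\dots,v_\ell\in I$ uniformly and independently. By (P1), the set $S=\{\pi_X(v_1),\dots,\pi_X(v_\ell)\}$ has size $\ell$ with probability $1-O(\ell^2r/k)$. In that case $d_S(w)$ is the number of indices $i$ with $v_i\in N^*(w)$. Since $me^{-\delta\ell/8}=o(1)$, Chernoff's inequality shows that, with probability $1-o(1)$, we have $|S|=\ell$ and
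$$d_S(w)\le2\delta\ell\ \text{ for all light }w\in V(X),\qquad d_S(w)\ge\delta\ell/2\ \text{ for all }w\in H_X.$$
For any such outcome, (G4) gives $|H_X|\cdot\delta\ell/2\le35\ell$, which is the first assertion. It also shows that the number of pairs $i<j$ for which $v_iv_j$ is closed by a light vertex of $X$ is at most
$$\sum_{w\text{ light}}\binom{d_S(w)}{2}\le2\ell L+35\ell\cdot\delta\ell=o(\ell^2).$$
Taking expectations, we see that $v_1v_2$ is closed by a light vertex of $X$ with probability $o(1)$, which is the second assertion.
\end{proof}

A heavy vertex of $B$ can close a positive proportion of the pairs in $I_A$. However, the vertices involved lie in very few fibres of $\pi_B$, so this can only happen when $\pi_B(I)$ is small.

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Write $|\pi_A(I)|=xk$ and $|\pi_B(I)|=yk$, so that $z=z(I)=x+y-1$. Let $\xi_Xk$ be the maximum of $|I\cap N^*(w)|$ over $w\in H_X$, with $\xi_X=0$ if $H_X$ is empty.

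Let $J$ be the union of the sets $I\cap N^*(w)$ over $w\in H_B$. By (G1), Lemma~\ref{lem:light} and~\eqref{eq:sizes}, we have $|\pi_B(J)|\le2pm|H_B|=o(k)$, and hence $yk\le k-|J|+o(k)$. Using (G2), we deduce that
\begin{equation}\label{eq:heavy}
\sum_{w\in H_B}|I\cap N^*(w)|\le|J|+|H_B|^2L^8\le\big(1-y+o(1)\big)k.
\end{equation}
The vertices of $H_B$ therefore close at most $\big(\xi_B(1-y)+o(1)\big)k^2/2$ pairs in $I_A$. The vertices of $H_A$ close at most $|H_A|(2pm)^2=o(k^2)$ pairs in $I_A$, because $\pi_A$ is injective on $I_A$. The light vertices close $o(k^2)$ pairs, by Lemma~\ref{lem:light}. The same reasoning applies to $I_B$, and so
\begin{equation}\label{eq:op}
\frac{2\op(I)}{k^2}\ge x^2+y^2-\xi_A(1-x)-\xi_B(1-y)-o(1).
\end{equation}

Put $u=1-x-\xi_A$ and $v=1-y-\xi_B$. By~\eqref{eq:heavy} and its analogue for $A$, we have $u,v\ge-o(1)$. Since $x^2+y^2-(1-x)^2-(1-y)^2=2z$, the right-hand side of~\eqref{eq:op} is
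$$2z+(u+\xi_A)u+(v+\xi_B)v-o(1)\ge2z+\frac{(u+v)^2}{2}-o(1).$$
Finally, (G2) and the assumption that $|I\setminus N|\ge\gamma k$ for all $N\in\cN$ give $\xi_A+\xi_B\le1-\gamma+o(1)$. Thus
$$u+v=1-z-\xi_A-\xi_B\ge\gamma-z-o(1),$$
and it follows that $\op(I)\ge\big(f(z)-o(1)\big)k^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:final}

Call a set $I\subset V$ \emph{bad} if it is tame and acyclic, its size $k$ satisfies $(1+\gamma)L/p\le k\le K$, and $|I\setminus N|\ge\gamma k$ for every $N\in\cN$. Every such $k$ lies in $[K/2,K]$. We first check that it is enough to rule out bad sets.

\begin{lemma}\label{lem:reduction}
If $\cA$ holds and there is no bad set, then property $(a)$ holds.
\end{lemma}

\begin{proof}
Suppose that $I_0$ is acyclic, that $|I_0|\ge K$, and that $|I_0\setminus N|>\eps|I_0|$ for every $N\in\cN$. Since $|\cN|\le m^2$, Chernoff's inequality for the hypergeometric distribution gives a set $I_1\subset I_0$ of size $K$ with $|I_1\setminus N|\ge\eps K/2$ for every $N\in\cN$.

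By (G3), at most $2KL^{-8}$ vertices of $X[\pi_X(I_1)]$ have degree more than $L^{10}$. Delete the fibres of these vertices from $I_1$, for both choices of $X$. By (P1), this removes $O(KL^{-2})$ vertices. The remaining set is tame and acyclic, and it is bad because $\gamma=\eps/3$.
\end{proof}

\begin{lemma}\label{lem:nobad}
The probability that $\cA$ holds and there is a bad set is $o(1)$.
\end{lemma}

\begin{proof}
Condition on maps $\pi_A$ and $\pi_B$ that satisfy (P1) and (P2). Fix $k$ with $(1+\gamma)L/p\le k\le K$, fix $a,b\le k$, and put $z=(a+b-k)/k$. By (P2), there are at most $n^{zk/2+o(k)}$ sets $I$ of size $k$ whose projections have sizes $a$ and $b$. In particular, we may assume that $z\ge-o(1)$, since otherwise there are none. Then $f(z)$ is bounded below by a positive constant.

By Lemmas~\ref{lem:probability} and~\ref{lem:open}, and since $pk\ge(1+\gamma)L$, each such set satisfies
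$$\Pr\big(\cA\text{ holds and }I\text{ is bad}\big)\le n^{-(1+\gamma)f(z)k/2+o(k)}+14n^{-k}.$$
Considering the cases $z\ge\gamma/2$ and $z<\gamma/2$ separately, we find that
$$(1+\gamma)f(z)-z\ge\gamma z+\frac14\big(\max\{\gamma-z,0\}\big)^2\ge\frac{\gamma^2}{16}-o(1).$$
Summing over $I$, $a$, $b$ and $k$, the probability in the lemma is at most
$$\sum_{K/2\le k\le K}\bigg(k^2n^{-\gamma^2k/32+o(k)}+\frac{14}{k!}\bigg)=o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemmas~\ref{lem:projections}, \ref{lem:graphs} and~\ref{lem:nobad}, there is an outcome in which $\cA$ holds and no set is bad. The oriented graph $D$ is triangle-free by Observation~\ref{obs:trianglefree}, and it has property $(a)$ by Lemma~\ref{lem:reduction}. By (P1) and (G1), we have $|N^*(w)|\le(1+1/L)^2pn$ for every $w$, which gives $(b)$.

Property $(c)$ is trivial for $s>K$, since then $e^{-2ps}<\eps$. If $s\le K$, then a union of $s$ members of $\cN$ is the union of the sets $N^*(w)$ over $w\in W_A\cup W_B$, for some $W_X\subset V(X)$ of size at most $s$. Its complement is $\pi_A^{-1}(S)\cap\pi_B^{-1}(T)$, where $S$ and $T$ are the sets of vertices of $A$ and $B$ with no neighbour in $W_A$ and $W_B$, respectively. By (G5) and (P3), this set has at least $\big(e^{-2ps}-o(1)\big)n$ elements, which proves $(c)$.
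\end{proof}

\end{document}
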